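# The kinks of the last passage constant on the complete directed graph: arbitrary weights and sharp sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foss, Konstantopoulos and Pyatkin found the points of nondifferentiability of the last passage constant when the edge weights take two values. We give a necessary and sufficient condition for differentiability for every weight law whose positive part is nonzero and square integrable, and for every bounded perturbation. For two-valued weights we also determine the order of the logarithm of every jump of the derivative, with the sharp constant for large negative weights. This yields a Diophantine description of the regularity at irrational points.

## 1. Introduction

Give the edges $(u,v)$, $u<v$, of the complete directed graph on $\mathbb Z$ i.i.d. weights $X_{uv}$, distributed as $X\in[-\infty,\infty)$. Call $X$, or its law, *admissible* if $\mathbb P(X>0)>0$ and $\mathbb E(X^+)^2<\infty$. Let $W_{uv}$ be the largest weight of a path from $u$ to $v$. For admissible $X$, the ratio $W_{0n}/n$ converges a.s. to a constant $C(X)\in(0,\infty)$; see [3] and Section 2. A *kink* is a point of nondifferentiability.

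### Previous results

Fix $0<p<1$, put $q=1-p$, and let $C_p(x)=C(p\delta_1+q\delta_x)$. Foss, Konstantopoulos and Pyatkin [1] proved that the kinks of the convex function $C_p$ are the nonpositive rationals and the numbers $k$ and $1/k$ for integers $k\ge2$. They also showed that $C_p(x)$ tends to the Barak–Erdős constant $C_p(-\infty)$ as $x\to-\infty$.

To my knowledge this remains the only classification of kinks for this model; see also the survey [2]. Terlat [4] proved continuity and strict monotonicity results for laws bounded above, and analyticity in the *masses* of finitely many atoms. In lattice first passage percolation, Steele and Zhang [5] and Krishnan, Rassoul-Agha and Seppäläinen [6] gave sufficient conditions for kinks under a shift of the weights. The conditions in [6] involve integer relations between atoms.

### A criterion for all laws

Let $X$ be admissible and let $Y$ be a bounded random variable, with any joint law. Put
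$$\phi(t)=C(X+tY),\qquad F(z)=\mathbb P(X\le z).$$
An *atom* always means a finite atom. An atom $a$ of $X$ is *rigid* if $Y$ is a.s. constant on $\{X=a\}$. We then call this constant $g(a)$.

A *relation* is a pair of finite lists of atoms with equal sums,
$$a_1+\dots+a_r=a'_1+\dots+a'_s .$$
Repetitions, common entries and empty lists are allowed. The relation is *respected* if all its entries are rigid and $\sum g(a_i)=\sum g(a'_j)$.

When $F(0)=0$ we need one more notion. Write $\|u\|_b=\operatorname{dist}(u,b\mathbb Z)$. A *loop* consists of an atom $b$, its *base*, and a walk $u_j=\sum_{i\le j}\varepsilon_ia_i$, $0\le j\le k$. Here $k\ge2$, $\varepsilon_i=\pm1$, the $a_i<b$ are atoms, and
$$u_k\in b\mathbb Z,\qquad F(\|u_j\|_b)>0\quad\text{for }0<j<k .$$
The loop is *respected* if $b$ and all the $a_i$ are rigid and $\sum\varepsilon_ig(a_i)=(u_k/b)\,g(b)$.

**Theorem 1.** *The function $\phi$ is differentiable at $0$ if and only if the applicable one of the following conditions holds.*

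- **(I)** *If $F(0)>0$ and $X$ has a positive atom: every relation is respected.*
- **(II)** *If $F(0)>0$ and $X$ has no positive atom: every relation with $r,s\ge1$, $r+s\ge3$ and $F(a_1+\dots+a_r)>0$ is respected.*
- **(III)** *If $F(0)=0$: every loop is respected.*

Condition (I) says that all atoms are rigid and that $g$ extends to a $\mathbb Q$-linear map.

**Corollary 2.** *Let $Q$ be admissible, let $B$ be its set of atoms, and let $V$ be the $\mathbb Q$-linear span of $B$. Let $\mathcal K$ be the set of kinks of $x\mapsto C(pQ+q\delta_x)$.*

- **(a)** *Always $0\in\mathcal K\subset V$.*
- **(b)** *If $Q$ has a positive atom, every negative element of $V$ is a kink.*
- **(c)** *If $Q([-\infty,0])>0$, every positive element of $V$ is a kink.*
- **(d)** *If $Q((0,\infty))=1$ and $B=\{1\}$, the positive kinks are exactly the reduced fractions $i/j\ne1$ with $i=1$ or $Q((0,1/j])>0$.*
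- **(e)** *If $Q((0,\infty))=1$ and $|B|\ge2$, every element of $V\cap(0,x_0)$ is a kink. Here $x_0=\infty$ if $0\in\operatorname{supp}Q$. Otherwise $x_0=\frac15\sup\{\min(a,a'-a):a,a'\in B,\ a<a'\}$.*

The case $Q=\delta_1$ is the theorem of [1].

Section 5 of the arXiv version of [1] asserts that, for $Q$ on $(0,\infty)$, the kinks are the products of an atom of $Q$ with a kink of $C_p$. Corollary 2 shows that this is incorrect. For $Q=\frac12(\delta_1+\delta_{\sqrt2})$ there is a kink at $-1-\sqrt2$. For $Q=\frac12\delta_1+\frac12\mathrm{Unif}(0,1)$ we get $\mathcal K=\mathbb Q\setminus\{1\}$.

### The sizes of the kinks

Return to $C_p$ and let $J(r)=C_p'(r+)-C_p'(r-)$. In statements about $C_p$, the constant $K$ and the constants implied by $O(\cdot)$ and $\asymp$ depend only on $p$.

**Theorem 3.** *Put $c_1=1/2$ and $c_b=(3b-2)/4$ for $b\ge2$. For all coprime integers $a,b\ge1$, with $\ell=a/b$,*
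$$e^{-K(a+b)}\,q^{c_b\ell^2}\ \le\ J(-a/b)\ \le\ (2+\ell)^{K(a+b)}\,q^{c_b\ell^2}.\tag{1}$$
*Moreover, uniformly in $a,b$ and in integers $k\ge2$,*
$$\log\frac1{J(-a/b)}\asymp b+\frac{a^2}b,\qquad \log\frac1{J(k)}\asymp\log\frac1{J(1/k)}\asymp k.\tag{2}$$

For irrational $x<0$, put $\omega(\delta)=C_p'((x+\delta)+)-C_p'((x-\delta)-)$ and
$$\alpha(x)=\liminf_{\delta\downarrow0}\frac{\log\omega(\delta)}{\log\delta},\qquad \beta(x)=\limsup_{\mathbb Q\ni r\to x}\frac{\log(1/|x-r|)}{\operatorname{den}(r)},$$
where $\operatorname{den}(r)$ is the denominator of $r$. Thus $\alpha(x)$ is the pointwise Hölder exponent of $C_p'$ at $x$.

**Corollary 4.**

**(a)** *As $x\to-\infty$, we have $C_p(x)-C_p(-\infty)=q^{\,x^2/2+O(|x|\log|x|)}$.*

**(b)** *Let $x<0$ be irrational. If $\beta(x)=0$, then $\alpha(x)=\infty$. If $\beta(x)=\infty$, then $\alpha(x)=0$. Otherwise $\alpha(x)\beta(x)\asymp1+x^2$, and*
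$$\alpha(x)\beta(x)=\tfrac34x^2\log(1/q)+O\big((1+|x|)\log(2+|x|)\big).$$
*In particular, $C_p$ agrees with its tangent at $x$ to infinite order if and only if $\beta(x)=0$.*

Only Liouville numbers can have $\beta>0$, while $\{\beta=\infty\}$ is residual. So on $(-\infty,0)$ the function $C_p$ agrees with its tangent to infinite order off a set of Hausdorff dimension zero, yet $C_p'$ satisfies no Hölder condition at a generic point. We do not determine the exact value of $\alpha(x)\beta(x)$ at a fixed $x$.

The link between kinks and tied optimal paths is taken from [1, 5]. The cuts in Section 2 adapt the renewal points of [3].

## 2. Reduction to finite configurations

We use the following known facts [1, §2.1]. Colour each edge blue independently with probability $p$. A vertex $s$ is a *skeleton point* if blue paths join every $u<s$ to $s$, and $s$ to every $v>s$. These two requirements are independent, and each has probability $\sqrt\gamma$, where $\gamma=\prod_{k\ge1}(1-q^k)^2>0$. The skeleton points form a stationary renewal process $\mathcal S$. For $p=1$ all this is trivial.

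Assume without loss of generality that $|Y|\le1$. Let $(X_e,Y_e)$ be i.i.d. copies of $(X,Y)$, and let $W^t_{uv}$ be the passage time for the weights $X_e+tY_e$. A *geodesic* is a path of finite, maximal $X$-weight between its endpoints.

Let $D_{uv}$ be the difference between the largest and smallest $Y$-sums of geodesics from $u$ to $v$, with $D_{uv}=0$ if there are none. When $W_{uv}$ is finite, $t\mapsto W^t_{uv}$ is a maximum of finitely many affine functions, and $D_{uv}$ is the jump of its derivative at $0$.

### Cuts

Choose $c>0$ with $\mathbb P(X\ge c)>0$ and $F(3c/2)>0$. For example, take $0.9$ times a positive point of the support. Call an edge *good* if $X_e\ge c$.

Let $R_s$ be the event that, for every $v>s$, there is a good path from $s$ to $v$ with at least $\kappa(v-s)$ edges. Define $L_s$ symmetrically on the left of $s$. If $s$ is a skeleton point of the good edges, a good path from $s$ to $v$ can visit every skeleton point in between. These points have positive density. So we can fix $\kappa>0$ with $\mathbb P(L_s)=\mathbb P(R_s)>0$.

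Call $s$ a *cut* if $L_s$ and $R_s$ occur and
$$X_{uv}\le\tfrac34c\max(2,\kappa(v-u))\qquad\text{for all }u<s<v .$$
These three events are independent. The third has probability $\prod_{k\ge2}F\big(\frac34c\max(2,\kappa k)\big)^{k-1}$, which is positive because $\mathbb E(X^+)^2<\infty$. By ergodicity there are infinitely many cuts in both directions. If $\Gamma$ is the first positive cut, Kac's formula gives $\mathbb E[\Gamma;\,0\text{ is a cut}]=1$.

Let $|t|\le c/8$. An edge $(u,v)$ jumping over a cut $s$ can be replaced by a good path through $s$ with $N\ge\max(2,\kappa(v-u))$ edges. The perturbed weight of this path is at least $\frac78cN\ge X_{uv}+tY_{uv}$. Hence $W^t_{uv}=W^t_{us}+W^t_{sv}$ for all $u<s<v$. Also $W^t_{0s}\le W^t_{0n}\le W^t_{0s'}$ whenever $0<s\le n\le s'$ and $s,s'$ are cuts. The ergodic theorem therefore gives
$$\phi(t)=\lim_n W^t_{0n}/n=\mathbb E[W^t_{0\Gamma};\,0\text{ is a cut}].$$
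This is finite, since positive weights with finite second moment, such as $X^++c$, have a finite constant [3, Theorem 2.1]. As $|W^t_{0\Gamma}-W^0_{0\Gamma}|\le|t|\Gamma$, dominated convergence gives
$$\phi'(0+)-\phi'(0-)=\mathbb E[D_{0\Gamma};\,0\text{ is a cut}].\tag{3}$$

### Bubbles

A *bubble* consists of an integer $n\ge2$, two paths from $0$ to $n$, and real *heights* $h(0),\dots,h(n)$. Each of $1,\dots,n-1$ must lie on exactly one of the paths, the increments of $h$ along both paths must be atoms, and
$$F(h(v)-h(u))>0\qquad\text{for all }0\le u<v\le n.\tag{4}$$
The two paths share no edge. Their lists of increments form a relation, and we call the bubble respected if this relation is.

**Lemma 5.** *$\phi$ is differentiable at $0$ if and only if every bubble is respected.*

*Proof.* Suppose $\phi$ has a kink at $0$. By (3) there is a least $n$ with $\mathbb P(D_{0n}>0)>0$. On this event take two geodesics with different $Y$-sums. Almost surely they cover $\{0,\dots,n\}$ and share no interior vertex. Otherwise, restricting to their union, or to one side of a common vertex, would contradict minimality.

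Their edge weights are a.s. atoms. Indeed, fix two edge-disjoint paths and an edge $e$ of one of them. Given the other weights, a tie at a finite weight prescribes the value of $X_e$.

Put $h(v)=W_{0v}$, with $h(0)=0$. Then $X_{uv}\le h(v)-h(u)$, with equality along both geodesics. Since $F(X_{uv})>0$ a.s., we have a bubble. It is not respected, because a.s. $Y_e=g(X_e)$ whenever $X_e$ is a rigid atom.

Conversely, take a bubble that is not respected. Require $X_{uv}=h(v)-h(u)$ on its two paths, and $X_{uv}\le h(v)-h(u)$ on the other edges in $[0,n]$. This has positive probability, and by telescoping it makes both paths geodesics. Conditionally on it, the $Y_e$ are independent. A signed sum of independent variables vanishes a.s. only if each is constant and the constants cancel. So, on a subevent $E$ of positive probability, the two $Y$-sums differ.

Extend $h$ by $h(u)=h(0)+c\kappa u$ for $u<0$, and by $h(v)=h(n)+c\kappa(v-n)$ for $v>n$. Let $E'$ be the event that $X_{uv}\le h(v)-h(u)$ for every edge jumping over $0$ or $n$. Each single condition has positive probability by (4). There are at most $2k$ such edges of length $k$, and their thresholds are at least $c\kappa k$ minus a constant. Hence $\mathbb P(E')>0$.

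The events $L_0,E,R_n,E'$ are independent. On their intersection, an edge jumping over $0$ or $n$ can be replaced, without loss of weight, by a path that jumps over neither. So for cuts $s<0$ and $s'>n$ we have $W_{ss'}=W_{s0}+W_{0n}+W_{ns'}$, and thus $D_{ss'}\ge D_{0n}>0$. Since $D$ is additive over cuts, it is positive between some two consecutive cuts. By stationarity, (3) is positive. ∎

## 3. Proof of Theorem 1

While building a path, we call its current last vertex its *tip*. An *$a$-step* adds a new vertex whose height is that of the tip plus $a$.

### Case (I)

Fix an atom $b>0$ and a relation. By Lemma 5 it suffices to build a bubble whose relation is the given one, with equally many copies of $b$ added to both sides.

We number vertices in order of creation, and let $H$ be the greatest height so far. To ensure (4), a new height $y$ must satisfy $F(y-H)>0$. Since $F(0)>0$, any $y\ge H$ is allowed. Call the state *balanced* if both tips have heights in $[H-b,H]$.

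Begin with a $b$-step on each path, which gives a balanced state. In a balanced state, a $b$-step from a lowest tip is allowed. It keeps the state balanced and puts that tip at the greatest height. So at most two such steps put a prescribed tip at the greatest height, say $H_0$. We then append an entry $a$ to that path as follows.

- If $a>0$, first give the other path $b$-steps as long as its tip is below $H_0+a-b$. The new heights increase and lie in $[H_0,H_0+a)$. Then take the $a$-step.
- If $a\le0$, take the $a$-step. Then give the same path $b$-steps as long as its tip is below $H_0-b$. The new heights lie in $[H_0+a,H_0]$, and they are allowed because $F(a)>0$.

In both cases the state is balanced again.

Append the entries of the two lists to their respective paths in this way. The tip heights are now congruent modulo $b$, so at most one further $b$-step makes them equal. Finish with a $b$-step on both paths into a common last vertex. The two paths have equal sums, so they received equally many extra copies of $b$.

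### Case (II)

The relation of a bubble has $r,s\ge1$ and $r+s\ge3$. By (4), its sum $S=h(n)-h(0)$ satisfies $F(S)>0$.

Conversely, given such a relation, interleave the interior vertices of two paths in any way, and use partial sums as heights. All heights lie in $[S,0]$. Thus $h(v)-h(u)\ge S$, and (4) holds. Now apply Lemma 5.

### Case (III)

*From a bubble to a loop.* By (4), $h$ is strictly increasing. Let $b$ be the largest increment on the two paths. Reveal their edges in the following order: $(0,1)$, then the other edge out of $0$, then the edges out of $1,\dots,n-1$. Let $d$ be the height of the first path's tip minus that of the second.

After the first step, $|d|=h(1)-h(0)$ and $b-|d|\ge h(v)-h(1)$, where $(0,v)$ is the other initial edge.

Just before the edge out of an interior vertex $w$ is revealed, the tips are $w$ and $v$, where $(u,v)$ is the edge of the other path with $u<w<v$. Then
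$$|d|=h(v)-h(w),\qquad b-|d|\ge h(w)-h(u).$$

So (4) gives $F(\|d\|_b)>0$ after every step except the last, when $d=0$. In particular, neither the first nor the last step is $\pm b$. Deleting the steps $\pm b$ leaves a loop with base $b$. If this loop is respected, so is the bubble.

*From a loop to a bubble.* Assign $a_j$ to the first path if $\varepsilon_j=1$, and to the second otherwise. Start with the $a_1$-step on its path and a $b$-step on the other. For $j=2,\dots,k$, do the following. If the path of $a_j$ has the higher tip, first give the other path a $b$-step. Then take the $a_j$-step.

By induction, $|d|<b$ and $d\equiv u_j\pmod b$ after stage $j$, and every step after the first two leaves the strictly lower tip. At the end $d=0$, and we identify the two tips. Order the interior vertices by the time at which they are left.

We check (4). Two vertices on one path differ in height by at least an atom. Now let $w<w'$ be interior vertices of different paths. When $w$ is left, the other tip is higher by at least $\|u_j\|_b$ for some $0<j<k$. The vertex $w'$ is that tip or a later vertex of its path. Thus $F(h(w')-h(w))>0$.

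We have built a bubble whose increments are the $a_j$ and at least one $b$. If it is respected, so is the loop. Lemma 5 completes the proof. ∎

## 4. Proof of Corollary 2

With probability $q$ let $(X,Y)=(x,1)$. Otherwise let $X\sim Q$ and $Y=0$. If $x\in B$, then $x$ is not rigid. If $x\notin B$, all atoms are rigid, with $g(x)=1$ and $g=0$ on $B$.

**(a)** If $x\notin V$, then $x$ occurs equally often on both sides of every relation, so Lemma 5 gives differentiability. If $x=0$, the bubble with $n=2$ and $h\equiv0$ has the relation $0+0=0$, which is not respected.

**(b), (c)** Case (I) applies. If $x\in B$, the relation $x=x$ is not respected. If $x\in V\setminus B$, clearing denominators gives
$$Nx+\sum_i\pm b_i=0,\qquad N\ge1,\quad b_i\in B.\tag{5}$$
This is a relation that is not respected.

**(d)** For $x=1$ there is only one atom, hence no loop. Let $x=i/j\ne1$, and let $a<b$ be the two atoms. Since $g(a)/a\ne g(b)/b$, a loop is respected exactly when $\sum\varepsilon_m=0$.

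A loop with $\sum\varepsilon_m\ne0$ visits the whole subgroup generated by $a$ in $\mathbb R/b\mathbb Z$. This subgroup consists of the multiples of $1/j$, so such a loop requires $F(1/j)>0$. Conversely, if $F(1/j)>0$, repeating the step $+a$ gives such a loop. Finally, $F(1/j)>0$ means that $i=1$ or $Q((0,1/j])>0$.

**(e)** Choose $a<a'$ in $B$. If $0\notin\operatorname{supp}Q$, choose them so that $5x\le\min(a,a'-a)$.

Suppose $x\in B$. We need only one loop involving $x$. If $0\in\operatorname{supp}Q$, any two atoms $y<b$ give the loop $(+y,-y)$ with base $b$. Otherwise use $(+x,-x)$ with base $a'$.

Suppose $x\notin B$. Take (5), and let $b$ be the largest of $x$, $a'$ and the $b_i$. Dropping the terms $\pm b$ gives a walk $0=u_0,\dots,u_k\in b\mathbb Z$ with steps $\varepsilon_ia_i$. Its *defect*
$$\sum_i\varepsilon_i\big(g(a_i)-a_ig(b)/b\big)$$
equals $N\ne0$. Call $u$ *free* if $u\in b\mathbb Z$ or $F(\|u\|_b)>0$. If the walk visits only free points, its visits to $b\mathbb Z$ split it into loops, one of which has nonzero defect. This settles the case $0\in\operatorname{supp}Q$, where every point is free.

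In the other case we reroute the walk. Points that are not free satisfy $\|u\|_b<x$. Also $\|a\|_b\ge5x$ and $b\ge10x$. So at most one of $u,u+2x,u+4x$ is not free. For $1\le i\le k$, choose $j_i\in\{0,2,4\}$ such that $u_{i-1}+j_ix$ and $u_i+j_ix$ are both free, and translate the $i$th step by $j_ix$. Put $j_0=j_{k+1}=0$.

For $0\le i\le k$, join $u_i+j_ix$ to $u_i+j_{i+1}x$ directly by steps $\pm x$. If this connecting walk meets a point that is not free, all its points satisfy $\|u\|_b<4x$. In that case precede it by $+a$ and follow it by $-a$, which makes all its points free. The added steps cancel in total, so the defect is unchanged. ∎

## 5. Lower bounds in Theorem 3

From now on, blue edges have weight $1$ and red edges have weight $x$. We now let $\Gamma$ denote the first positive skeleton point. Let $D^x_{uv}$ be the largest difference between the numbers of red edges of two geodesics from $u$ to $v$.

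For $x<2$, geodesics pass through all skeleton points between their endpoints, and by [1, §2],
$$C_p(x)=\mathbb E[W_{0\Gamma};\,0\in\mathcal S],\qquad J(x)=\mathbb E[D^x_{0\Gamma};\,0\in\mathcal S].\tag{6}$$

**Lemma 6.** *Let $x<1$. Let $h:\{0,\dots,n\}\to\mathbb R$ satisfy $h(0)\le h\le h(n)$, and $h(v)-h(u)\ge x$ for all $u<v$. Suppose two paths from $0$ to $n$ have all their increments in $\{1,x\}$, with different numbers of increments $x$. Call a pair $u<v$ forced if $h(v)-h(u)<1$, and let $Z$ be the number of forced pairs. Then*
$$J(x)\ge\gamma\,p^{4n+2}q^Z/(n+2).$$

*Proof.* Require the following.

- All forced pairs are red.
- The path edges with increment $1$ are blue, as are $(-1,v)$ and $(v,n+1)$ for $0\le v\le n$.
- Blue paths join every $u<-1$ to $-1$, and $n+1$ to every $v>n+1$.

This has probability at least $\gamma p^{4n+2}q^Z$, and it makes $-1$ and $n+1$ skeleton points. Put $h(-1)=h(0)-1$ and $h(n+1)=h(n)+1$. Every edge in $[-1,n+1]$ has weight at most its increment, with equality along the two extended paths. So $D^x_{-1,n+1}\ge1$.

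Hence one of $-1,\dots,n$ begins a block between consecutive skeleton points on which $D^x\ge1$. By (6), each of these $n+2$ events has probability at most $J(x)$. ∎

### The points $1/k$

Let $x=1/k$. Take one path with $k$ increments $1$. Take another with increments $x,1,x,1,\dots,x$, containing $k$ copies of $x$. Both end at height $k$. All interior heights are distinct multiples of $1/k$, and we order the vertices by height. Each unit interval contains a bounded number of heights, so $n$ and $Z$ are $O(k)$. Lemma 6 gives $J(1/k)\ge e^{-Kk}$.

### The points $x=-\ell=-a/b$

Put $m=\lceil\ell\rceil$, $y_0=0$, and
$$y_i=m-\ell+(i-1)(2m+1-\ell)\qquad(i\ge1).$$
Then $y_{i+1}-y_i\ge\ell+1$ for $i\ge1$.

For $0\le i\le b$, let *run $i$* be a sequence of vertices of heights $y_i,y_i+1,\dots,y_{i+1}+\ell$. The first path traverses runs $0,\dots,b$ in order. It has $b$ increments $-\ell$.

The second path has only increments $1$. If $b=1$, it follows run $0$ up to height $m$, and continues on run $1$ from height $m+1$. If $b\ge2$, then
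$$y_b=m+(b-1)(2m+1)-a$$
is an integer, and $y_b\ge m+1$. The second path then follows run $0$, then *extra* vertices of heights $m+1,\dots,y_b-1$, and then run $b$.

Let *group $i$* consist of run $i$ together with, for $1\le i<b$, the extra vertices with heights in $[y_i+\ell/2,\ y_{i+1}+\ell/2)$. Every extra vertex lies in exactly one group. Order the vertices by group, and within each group by height. Both paths are increasing in this order, and $n=O(a+b)$.

The heights in group $i$ lie in $[y_i,y_{i+1}+\ell]$. So the hypotheses of Lemma 6 hold, and forced pairs lie in one group or in consecutive groups. There are $O(n)$ forced pairs within groups. Between groups $i-1$ and $i$, the numbers of forced pairs $u<v$ are as follows, up to $O(1+\ell)$.

| $u$ | $v$ | constraints | number |
|---|---|---|---|
| run | run | $h(u)\le y_i+\ell,\ \ h(v)\ge y_i$ | $\ell^2/2$ |
| extra | run | $h(u)<y_i+\ell/2,\ \ h(v)\ge y_i$ | at most $\ell^2/8$ |
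| run | extra | $h(u)\le y_i+\ell,\ \ h(v)\ge y_i+\ell/2$ | at most $\ell^2/8$ |

Two extra vertices never form a forced pair. For $i=1$ and $i=b$ only the first row occurs, because extra heights lie in $[m+1,y_b-1]$. Therefore
$$Z\le\Big(\frac b2+\frac{(b-2)^+}4\Big)\ell^2+O(a+b)=c_b\ell^2+O(a+b).$$
Lemma 6 gives the lower bound in (1).

## 6. Upper bounds in Theorem 3

Skeleton gaps have exponential tails [3, §3.2], so
$$\mathbb E[\Gamma;\ \Gamma\ge n,\ 0\in\mathcal S]\le Ke^{-n/K}.\tag{7}$$
If $x$ has denominator $b$, the numbers of red edges on two paths of equal weight differ by a multiple of $b$. Since $D^x_{0\Gamma}\le\Gamma$, (6) and (7) give
$$J(x)\le Ke^{-\operatorname{den}(x)/K}\qquad\text{for rational }x<2.\tag{8}$$

Now let $x=-\ell=-a/b$ and $M=a+b$. On $\{0\in\mathcal S\}$ define the *level* of $v\in[0,\Gamma]$ by $\lambda(v)=\lfloor W_{0v}\rfloor$. Because $0$ and $\Gamma$ are skeleton points, $0=\lambda(0)\le\lambda(v)\le\lambda(\Gamma)$.

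An *inversion* is a pair $u<v$ with $\lambda(u)>\lambda(v)$. Every inversion is a red edge, since a blue edge $(u,v)$ forces $W_{0v}\ge W_{0u}+1$.

**Lemma 7.** *If $0\in\mathcal S$ and $D^x_{0\Gamma}>0$, then some set of at most $10a$ vertices of $[0,\Gamma]$ contains at least $c_b\ell^2-O(M)$ inversions.*

*Proof.* Let $L=\lfloor\ell\rfloor$. We may assume $L\ge1$, since otherwise the claim is trivial.

Take two geodesics $\pi,\pi'$ from $0$ to $\Gamma$ with different numbers of red edges. These numbers differ between some two consecutive common vertices $s<t$. Say $\pi$ has more red edges there; it then has at least $b$ more.

Put $\sigma=\lambda(s)$ and $\tau=\lambda(t)$. The edge $(s,t)$ shows that $\sigma-\tau\le L+1$. If $\sigma>\tau$, then $\pi'$ also has a red edge between $s$ and $t$. We can therefore select red edges $e_1,\dots,e_R$ of $\pi$ between $s$ and $t$, listed in order, where
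$$R=b\ \text{ if }\sigma\le\tau,\qquad R=b+1\ \text{ if }\sigma>\tau .$$

Let $y_i$ be the level of the terminal vertex of $e_i$. Its initial vertex has level at least $y_i+L$. Along a geodesic, the level rises by at most one per step. Hence:

$(*)$ If $i<j$ and $y_i\le k\le y_j+L$, then $\pi$ visits level $k$ between $e_i$ and $e_j$.

Call $\{y_i+1,\dots,y_i+L\}$ *window $i$*. For each level in this window, put into $U_i$ the last vertex of $\pi$ at that level before $e_i$, and put into $V_i$ the first such vertex after $e_i$. The endpoints of $e_i$ are allowed. These vertices exist because $\lambda(0)\le\lambda\le\lambda(\Gamma)$. By $(*)$, the sets $U_i$ are pairwise disjoint, and so are the sets $V_i$.

For an integer $d$ put
$$T(d)=\sum_{1\le m\le\min(d,L)}\min(m-1,L-m).$$
This function is nondecreasing, and its maximum is $T(L)=\ell^2/4+O(\ell)$. Put also
$$d_i=\sigma-y_i,\qquad d_i'=y_i+L+1-\tau .$$
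We count four families of inversions.

*Family 1.* Each $U_i\times V_i$ contains $\binom L2$ inversions. This gives $R\binom L2$ distinct pairs, and already proves the lemma for $b=1$.

*Family 2.* For each $\sigma<k<\tau$, fix a vertex $w_k$ of $\pi'$ at level $k$, strictly between $s$ and $t$. It is not on $\pi$. Suppose $k=y_i+m$ lies in window $i$. If $w_k$ precedes the terminal vertex of $e_i$, it forms $m-1$ inversions with later vertices, in $V_i$. Otherwise it forms $L-m$ inversions with earlier vertices, in $U_i$. By the disjointness above, all these pairs are distinct. Their number is at least
$$\sum_{i=1}^R\big(T(L)-T(d_i)-T(d_i')\big).$$

*Family 3.* For each $0\le k\le\sigma$, fix a vertex $z_k\le s$ of $\pi$ at level $k$. For $i\ge2$ put $d=\min(L,d_i,\max_{j<i}d_j)$, and consider the levels $k=\sigma-d+m$ with $1\le m\le d$. Since $k\ge y_i+m$, the vertex $z_k$ forms at least $m-1$ inversions with $V_i$.

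We claim that $z_k\notin U_i$. This is clear if $k$ is outside window $i$. Otherwise, $k>y_j$ for some $j<i$, so by $(*)$ level $k$ is visited again between $e_j$ and $e_i$. Thus these pairs are not in Family 1.

For each $i\ge2$ we obtain at least $T(d)=\min\big(T(d_i),\max_{j<i}T(d_j)\big)$ pairs. Summing over $i$ gives at least
$$\sum_iT(d_i)-\max_iT(d_i)\ \ge\ \sum_iT(d_i)-T(L).$$

*Family 4.* For each $\tau\le k\le\lambda(\Gamma)$, fix a vertex $z'_k\ge t$ of $\pi$ at level $k$. For $i<R$ put $d=\min(L,d_i',\max_{j>i}d_j')$, and consider $k=\tau+d-m$ with $1\le m\le d$. Since $k\le y_i+L+1-m$, the vertex $z'_k$ forms at least $m-1$ inversions with $U_i$. Also $k\le y_j+L$ for some $j>i$, so $z_k'\notin V_i$ by $(*)$. As before, we obtain at least $\sum_iT(d_i')-T(L)$ pairs outside Family 1.

Family 2 is disjoint from the others, since only its pairs contain a vertex off $\pi$. A pair in both Families 3 and 4 has the form $(z_k,z'_{k'})$ with $\tau\le k'<k\le\sigma$. There are no such pairs if $\sigma\le\tau$, and at most $\binom{L+2}2$ otherwise. The total number of inversions is therefore at least
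$$R\binom L2+(R-2)\,T(L)-\mathbf 1_{\sigma>\tau}\binom{L+2}2\ \ge\ \frac{3b-2}4\,\ell^2-O(M).$$
We used at most $5L$ vertices for each $i$, and $5LR\le10a$. ∎

*Proof of the upper bound in (1).* Let $n_0=\lceil K_0b(1+\ell)^2\rceil$. Choose $K_0\ge10$, depending only on $p$, so large that by (7) the event $\Gamma>n_0$ contributes $O(q^{b\ell^2})$ to $J(x)$. This is acceptable because $c_b\le b$.

Suppose $\Gamma\le n_0$ and $D^x_{0\Gamma}>0$. Order the set in Lemma 7 by level, breaking ties by position. We obtain a permutation of at most $10M$ vertices of $[0,n_0]$ with at least $I=c_b\ell^2-O(M)$ inversions, all of them red.

We take a union bound over sets and permutations. The number of possible sets is at most
$$\Big(\frac{e(n_0+1)}{10M}\Big)^{10M}\le(2+\ell)^{O(M)} .$$
For permutations $\varpi$ of $N$ elements and $0<z<1$,
$$\sum_\varpi z^{\operatorname{inv}\varpi}=\prod_{j=1}^N(1+z+\dots+z^{j-1})\le(1-z)^{-N}.$$
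Taking $\theta=1/(2+\ell)$ and $N\le10M$, we get
$$\sum_{\operatorname{inv}\varpi\ge I}q^{\operatorname{inv}\varpi}\le q^{(1-\theta)I}(1-q^\theta)^{-N}\le q^{c_b\ell^2}(2+\ell)^{O(M)}.$$
Since $D^x_{0\Gamma}\le n_0\le(2+\ell)^{O(M)}$, the bound follows from (6). ∎

*Proof of (2).* The lower bound in (1) gives $\log(1/J(-a/b))=O(b+a^2/b)$. For the reverse inequality, use the upper bound in (1) when $\ell$ exceeds a large constant, and use (8) otherwise. This leaves finitely many fractions. For these $J<1$, because all slopes of $C_p$ lie in $[0,1]$ and there is more than one kink.

The estimate for $J(1/k)$ follows in the same way from Section 5 and (8). Finally, rescaling the weights gives $C_p(x)=xC_q(1/x)$ for $x>0$. So the jump of $C_p'$ at $k$ is $1/k$ times the jump of $C_q'$ at $1/k$. ∎

## 7. Proof of Corollary 4

On $\{0\in\mathcal S\}$, the passage time $W_{0\Gamma}$ is a convex, piecewise affine function of $x$. It has finitely many pieces, its breakpoints are rational, and it is constant near $-\infty$. So (6) and Tonelli's theorem give
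$$C_p(x)=C_p(-\infty)+\sum_{r\in\mathbb Q,\ r<x}J(r)(x-r)\qquad(x<2).\tag{9}$$

**(a)** For the lower bound, keep only the integer $r$ with $1\le x-r<2$ in (9), and use (1).

For the upper bound, group the terms by their denominator $b$ and by $m=\lfloor|r|\rfloor\ge\lfloor|x|\rfloor$. Since $c_b\ge b/2$, each group contributes at most
$$b(m+1)\big[q^{m^2/2}(m+3)^{K(m+2)}\big]^b .$$
For large $|x|$, the sum of these bounds is at most a constant times the term with $b=1$ and $m=\lfloor|x|\rfloor$.

**(b)** By (9), $\omega(\delta)=\sum_{|r-x|\le\delta}J(r)$ for small $\delta$. Let $\rho_-$ and $\rho_+$ be the lower and upper limits of $\log(1/J(r))/\operatorname{den}(r)$ as $r\to x$. The denominators tend to infinity. So Theorem 3 gives $\rho_\pm\asymp1+x^2$ and
$$\rho_\pm=\tfrac34x^2\log(1/q)+O\big((1+|x|)\log(2+|x|)\big).$$
It remains to show that $\rho_-/\beta\le\alpha\le\rho_+/\beta$, with the conventions $1/0=\infty$ and $1/\infty=0$.

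Let $\beta<\beta'<\infty$ and $0<\rho<\rho_-$. For small $\delta$, every rational $r$ within $\delta$ of $x$ has denominator $b\ge\log(1/\delta)/\beta'$ and satisfies $J(r)\le e^{-\rho b}$. There are at most $b+1$ such rationals for each $b$. Hence $\omega(\delta)\le\delta^{\rho/\beta'-o(1)}$, which gives the lower bound on $\alpha$.

Let $0<\beta'<\beta$ and $\rho>\rho_+$. There are rationals $r\to x$, with denominators $b$, such that $\delta=|x-r|\le e^{-\beta'b}$. Eventually
$$\omega(\delta)\ge J(r)\ge e^{-\rho b}\ge\delta^{\rho/\beta'},$$
which gives the upper bound on $\alpha$.

Finally, convexity gives
$$0\le C_p(x\pm\delta)-C_p(x)\mp\delta\,C_p'(x)\le\delta\,\omega(\delta)\le C_p(x+2\delta)+C_p(x-2\delta)-2C_p(x).$$
So $C_p$ agrees with its tangent at $x$ to infinite order exactly when $\alpha(x)=\infty$, that is, when $\beta(x)=0$. ∎
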